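\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide,cite,hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\Large\bf The singular bulk of seven-branes on K3:\\[2mm] exact resolution \& K\"ahler potential}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In type IIB compactifications the conformal factor turns negative near seven-branes, and at small volume it does so in much of the compact space. Carta and Moritz argued from local Seiberg-Witten theory that seven-branes on K3 cure this by splitting into exotic branes. We solve the compact $\cN=1$ problem, exactly in the string coupling and the K3 volume, and to leading order in the inverse size of the transverse space. The resolved fields follow from the semi-classical ones by solving one quadratic equation at each point, and we prove uniform bounds on them for arbitrary brane configurations. The inside region consists of two layers, of which only the inner one has $\cO(1)$ Einstein frame volume. We then derive the 4d K\"ahler potential for a singular region of any size. Up to a controlled error, that region drops out of the warped volume. The construction extends to a class of threeform fluxes. We also show that all Calabi-Yau orientifolds of this type have D3 tadpole 12, so that the de Sitter regime of KKLT lies outside this class.
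\end{abstract}

\tableofcontents

\section{Introduction}

The KKLT proposal for de Sitter vacua \cite{KKLT} requires a strongly warped throat inside a flux compactification \cite{GKP} of modest volume. These two requirements compete. When the volume modulus is comparable to the D3 charge of the throat, the conformal factor $e^{-4A}$ is negative in an $\cO(1)$ fraction of the Calabi-Yau (CY) \cite{CMW,GHJ}. Recent candidate vacua \cite{MMNS,Million} are selected to keep estimates of bulk warping small, and exact formulas in the strongly warped regime are still lacking (see Appendix B.5 of \cite{Million}).

Carta and Moritz \cite{CM} studied the case where all negative D3 charge resides on seven-branes wrapping K3 surfaces. From the Seiberg-Witten solution of a single $SU(N)$ stack they argued that the branes split into exotic defects, leaving behind a region of $\cO(1)$ Einstein frame volume. Their quantitative analysis is local and has $\cN=2$ supersymmetry. They sketched the compact case, expressed the hope that an $\cN=1$ description exists, and left the K\"ahler potential open.

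Several ingredients of such a description are known. The local resolution is the enhan\c{c}on \cite{JPP,CL}, whose exact profile in a dual frame was given in \cite{Cremonesi}. Compact $\cN=2$ backgrounds with U-duality monodromies were built in \cite{MMP,BFM}, following \cite{GSVY,KV}. They rely on a parameterization of two $j$-invariants by three polynomials \cite{CCLM,MMS}, which we use as well. The $\cN=2$ compactification of F-theory on $K3\times K3$ has a CY dual that captures D3 instantons \cite{BS,BM}. The two K3 fibrations that appear below also occur as building blocks of dual $G_2$ manifolds \cite{BSN,G2}. A related singularity of heterotic M-theory was argued to be smoothed by instantons in \cite{CW}. To our knowledge none of these works gives the resolved conformal factor of a compact $\cN=1$ orientifold, or its K\"ahler potential in the presence of a singular bulk.

In this paper we obtain both. We consider CY orientifolds whose fixed locus consists of K3 surfaces. We will see that these are K3 fibrations over $\PP^1$, and we take the singular fibers to be nodal. Let $\tau$ be the axio-dilaton and $\hat\tau$ the complexified warped volume of the fiber, and set
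\begin{equation}
s:=\im\tau\,,\qquad V:=\im\hat\tau\,.
\end{equation}
A subscript $0$ denotes semi-classical values, so the singular bulk is the set $V_0<0$. We work in two-derivative 6d supergravity, which applies when the area $\cA$ of the base is large. The word `exact' will always mean exact in $\tau$ and $\hat\tau$ at this order. Our first results concern the background:
\begin{enumerate}
\item \textit{For all positions of the seven-branes and D3 branes, and every value of the fiber volume modulus, there is a compact $\cN=1$ solution with $V>0$. It is given by}
\begin{equation}\label{eq:map}
j(\tau)+j(\hat\tau)=e^{-2\pi i\hat\tau_0}+1728\,,\qquad j(\tau)\,j(\hat\tau)=j(\tau_0)\,e^{-2\pi i\hat\tau_0}\,.
\end{equation}
\item \textit{At every point of the base and of moduli space,}
\begin{equation}\label{eq:boundV}
\left|V-\max\left(V_0,\tfrac12(V_0+s_0),1\right)\right|<\tfrac12\,.
\end{equation}
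\textit{Wherever $V_0\geq s_0+1$ one has $|\hat\tau-\hat\tau_0|<7e^{-2\pi(V_0-s_0)}$.}
\item \textit{Inside a weakly coupled $SU(N)$ stack the K3 has unit volume in string frame and large volume in Einstein frame. At the center $\hat\tau-\tau=\frac12$ for all $N$.}
\end{enumerate}
Statement (c) corrects the description of the inside region in \cite{CM}. For the 4d theory we find:
\begin{enumerate}
\setcounter{enumi}{3}
\item \textit{The K\"ahler potential is $K=-2\log\cA-\log\int h\,d\mu$, where $d\mu$ is the unwarped volume form and $h>0$ is known in closed form. The semi-classical answer has $V_0$ in place of $h$. The exact $h$ differs from $\max(V_0,0)$ by at most $s_0/4+\cO(1)$.}
\item \textit{The actions of euclidean D3 (ED3) instantons transverse to the fiber, and the dependence of $K$ on them, keep their classical form however large the singular region is.}
\end{enumerate}

The plan is as follows. In Section \ref{sec:classical} we classify the orientifolds and write down their semi-classical solution. In Section \ref{sec:resolution} we derive (a)--(c), and in Section \ref{sec:K} we derive (d). Section \ref{sec:comments} treats the small volume limit and threeform flux. In Section \ref{sec:KKLT} we obtain (e) and explain what follows for KKLT. We conclude in Section \ref{sec:conclusions}.

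\section{Singularities in orientifolds with seven-branes on K3}
\label{sec:classical}

Let $X$ be a smooth CY threefold with $h^{1,0}=h^{2,0}=0$. Let $\iota$ be a holomorphic involution with $\iota^*\Omega_X=-\Omega_X$ whose fixed locus is a union of K3 surfaces.\footnote{We use 10d Einstein frame and $(2\pi)^2\alpha'=1$, as in \cite{CM}.}

By adjunction a fixed K3 surface $S$ has trivial normal bundle. It therefore contributes $\chi(\cO_S)/2=1$ to the holomorphic Lefschetz number of $\iota$. That number is $1-(-1)=2$, so there are exactly two O7 planes. The sequence $0\to\cO_X\to\cO_X(S)\to\cO_S\to0$ and $h^{1,0}=0$ show that $S$ moves in a pencil without base points. Hence $X$ is a K3 fibration over $\PP^1$. The second O7 plane is disjoint from $S$ and also moves in a pencil, so it is another fiber.

Since $\iota$ reverses the normal direction to $S$, it acts on the base as $\xi\to-\xi$. The quotient $B=X/\iota$ is thus fibered over $z=\xi^2$. The invariant form $\xi\,\Omega_X$ descends to a form $dz\wedge\Omega(z)$ on $B$ with no zeros and a simple pole at $z=\infty$. So $-K_B$ is the fiber class, and
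\begin{equation}\label{eq:rho}
\rho(z):=\int_{K3_z}\Omega\wedge\bar\Omega\sim|z|^{-2}\qquad\text{as }z\to\infty\,.
\end{equation}
For nodal fibers $\rho$ is continuous and positive. An example is the $(2,4)$ hypersurface in $\PP^1\times\PP^3$ used in \cite{CM}.

It follows that the most general F-theory model on $B$ is
\begin{equation}
y^2=x^3-3f(z)x-2g(z)\,,\qquad \Delta:=f^3-g^2\,,\qquad j(\tau_0)=1728f^3/\Delta\,,
\end{equation}
with $f,g$ of degrees $4,6$. There are twelve seven-branes, each carrying D3 charge $-\chi(K3)/24=-1$. \textit{The D3 tadpole is therefore 12 throughout this class.} For now we cancel it with D3 branes at the zeros of a polynomial $P(z)$ of degree 12.

The unwarped K\"ahler form $J$ is closed, so the equation for the conformal factor \cite{GKP} can be written as $-i\partial\bar\partial(e^{-4A}J^2)=\rho_{D3}\,d\text{vol}$. Integration over the fiber commutes with $\partial\bar\partial$. Thus $V_0:=\int_{K3_z}e^{-4A}J^2/2$ solves a 2d Poisson equation with unit charges, and
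\begin{equation}\label{eq:Y}
Y:=e^{-2\pi i\hat\tau_0}=\frac{1728\,\Delta}{P}\,,\qquad V_0=\frac{1}{2\pi}\log|Y|\,.
\end{equation}
The integration constant is the overall scale of $P$. We write $P\propto e^{-2\pi T}$, where $T$ is the K\"ahler modulus of the fiber. The singular bulk is the region $|P|>1728|\Delta|$, and it fills the base as $t:=\re T$ is lowered.

\section{Exact resolution}
\label{sec:resolution}

\subsection{The compact solution}
\label{sec:solution}

Type IIB on K3 is described by 6d $\cN=(2,0)$ supergravity. Its scalars specify a positive five-plane in $\Gamma_{5,21}\otimes\mathbb{R}$ modulo U-duality, with $\Gamma_{5,21}=H^2(K3,\ZZ)\oplus\Gamma_{2,2}$, and their metric is fixed by supersymmetry \cite{Aspinwall}. We set the periods of $B_2$ and $C_2$ on K3 to zero. This is a consistent truncation because they are odd under $-1\in SL(2,\ZZ)$. The five-plane is then spanned by the K\"ahler class $\kappa$, normalized to $\kappa^2=2$, and by the real and imaginary parts of $\Omega$ and of $(1,\tau,\hat\tau,-\tau\hat\tau)$. The action is
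\begin{equation}\label{eq:action}
S=2\pi\int d^6x\sqrt{-g}\left(R-2k_{I\bar J}\,\partial\phi^I\partial\bar\phi^{\bar J}+\tfrac12\partial\kappa\cdot\partial\kappa\right),\qquad k=-\log(\rho\,sV)\,.
\end{equation}
Here $\phi^I$ comprises $\tau$, $\hat\tau$ and the complex structure of the fiber, and $\kappa$ lies in the monodromy invariant part of $H^2(K3,\mathbb{R})$.

For fields that depend only on the base, the scalar equations do not involve the metric. They are solved by constant $\kappa$ and any holomorphic $\phi^I(z)$ \cite{GSVY,MMP}. We can therefore keep the fibration $\Omega(z)$ of $B$ while changing $\tau$ and $\hat\tau$. The Einstein equation for $ds_6^2=dx^2+e^{\varphi}|dz|^2$ is $\partial\bar\partial(\varphi+k)=0$, so
\begin{equation}\label{eq:metric}
e^{\varphi}=\frac{\cA}{I}\,\rho\,sV|\varpi|^2\,,\qquad I:=\int d^2z\;\rho\,sV|\varpi|^2\,.
\end{equation}
The function $\varpi$ is holomorphic and non-zero away from defects. The area $\cA$ is a free constant.

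This background preserves four supercharges. If only $\Omega$ or only $(\tau,\hat\tau)$ varies, it is locally the half-BPS solution of \cite{MMP}. The two sets of fields rotate orthogonal two-planes of the five-plane. Their projectors therefore involve the commuting R-symmetry generators $\Gamma^{12}$ and $\Gamma^{34}$, and together they leave four of the sixteen supercharges. The two sets lie in different tensor multiplets, so the tensorino variations vanish separately. On the surviving spinors the two composite $U(1)$ connections add up to the K\"ahler connection of $k$, which cancels the spin connection of \eqref{eq:metric}. The spinors patch together globally when $\varpi(1,\tau,\hat\tau,-\tau\hat\tau)$ transforms linearly under the monodromies, i.e. when $\varpi$ has modular weight $(1,1)$.

We now find all such solutions without sources of negative tension. Because of the weight of $\varpi$, the functions
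\begin{equation}\label{eq:fgP}
f=\frac{E_4(\tau)E_4(\hat\tau)}{\varpi^4}\,,\qquad g=\frac{E_6(\tau)E_6(\hat\tau)}{\varpi^6}\,,\qquad P=\frac{1728^2\,\eta(\tau)^{24}\eta(\hat\tau)^{24}}{\varpi^{12}}
\end{equation}
are single-valued. Absence of negative tension means that no defect has a conical excess, i.e. that $\varpi^{-1}$ stays bounded when $\tau,\hat\tau$ are taken in the fundamental domain. Then $f,g,P$ are entire. By \eqref{eq:rho} the same condition at infinity reads $\varpi^{-1}=\cO(z)$. Hence $f,g,P$ are polynomials of degrees at most $4,6,12$.

Abbreviate $j=j(\tau)$, $\hat\jmath=j(\hat\tau)$ and $j_0=j(\tau_0)$. From $j=E_4^3/\eta^{24}$ and $j-1728=E_6^2/\eta^{24}$ one gets the relations of \cite{CCLM,MMS,BFM},
\begin{equation}\label{eq:inose}
j\hat\jmath=1728^2\,\frac{f^3}{P}\,,\qquad (j-1728)(\hat\jmath-1728)=1728^2\,\frac{g^2}{P}\,.
\end{equation}
Conversely, any three such polynomials with $P\not\equiv0$ determine $(\tau,\hat\tau)$ up to duality through \eqref{eq:inose}, and then $\varpi^2$ through \eqref{eq:fgP}.

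The exact solutions are thus labeled by the \textit{same} data as the semi-classical ones, including those with $V_0<0$. Once the two sets of polynomials are identified, \eqref{eq:inose} becomes \eqref{eq:map}. We will see in \eqref{eq:outside} that the two solutions then agree at large volume. No other identification that is polynomial and respects the modular weights does so: $P$ has too large a weight to mix into $f$ or $g$, and mixing $f^3$ or $g^2$ into $P$ would displace the D3 branes.

It remains to identify the defects. For generic polynomials they are as follows.
\begin{itemize}
\item At a zero of $P$ we have $\hat\jmath\sim1/P$ and $j=j_0$. This is a D3 brane.
\item At a zero of $f$ or $g$ we have $j\sim f^3$ or $j-1728\sim g^2$, so the fields are regular. They are also regular at the zeros of $\Delta$, where the seven-branes used to be.
\item At the 24 zeros of
\begin{equation}\label{eq:disc}
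(\Delta+P)^2-4f^3P
\end{equation}
the two roots coincide, and $\hat\tau-\tau$ has a square root branch point. These are the exotic branes of \cite{CM,G2}. At large $t$ there are two of them near each seven-brane.
\end{itemize}
The monodromy of an exotic brane is the reflection in a vector of norm $-2$. All such vectors in $\Gamma_{5,21}$ are equivalent, so each exotic brane is locally U-dual to a nodal fiber of a smooth CY threefold. Away from the defects all gradients scale as $\cA^{-1/2}$ at fixed $f,g,P$. The usual adiabatic argument then applies at large $\cA$, whatever the size of the singular region. This establishes (a).

\subsection{Three regions}
\label{sec:regions}

To compare the solutions we fix the duality frame at each point. We take $\tau_0,\tau,\hat\tau$ in the standard fundamental domain, with $V\geq s$. In particular $V\geq\sqrt3/2$. Define
\begin{equation}
p:=e^{2\pi s}\,,\qquad \hat p:=e^{2\pi V}\,,\qquad p_0:=e^{2\pi s_0}\,.
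\end{equation}
All three exceed $230$. The Fourier coefficients of $j$ are positive, so in the fundamental domain the tail of its expansion is bounded by its value at $e^{2\pi i\tau}=e^{-\pi\sqrt3}$. As in \cite{BMZ} this gives
\begin{equation}\label{eq:jbound}
|j-e^{-2\pi i\tau}-744|\leq1335\,,\qquad\text{hence}\quad \big||j|-p\big|\leq2079\leq9.1\,p\,.
\end{equation}

First we bound the exact fields from below. By \eqref{eq:map} we have $Y=(j-744)+(\hat\jmath-744)-240$ and $j_0Y=j\hat\jmath$, so
\begin{align}
|Y|&\leq2\hat p+2910\leq14.7\,\hat p\,,\\
|Y|p_0&\leq|j\hat\jmath|+2079|Y|\leq(10.1^2+9.1\cdot14.7)\,p\hat p<256\,p\hat p\,.
\end{align}
With $M:=\max(|Y|,\sqrt{|Y|p_0},e^{2\pi})$ and $M':=\max(|Y|p_0,e^{4\pi})$ it follows that $M<16\hat p$ and $M'<256\,p\hat p$.

Next we bound them from above. The roots $j,\hat\jmath$ have sum $b=Y+1728$ and product $c=j_0Y$, with $|c|\leq10.1|Y|p_0$. The smaller root has modulus at most $\sqrt{|c|}$, so the larger has modulus at most $|b|+\sqrt{|c|}$. Using $e^{2\pi}>535$,
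\begin{align}
\hat p&\leq|b|+\sqrt{|c|}+2079<12M\,,\\
p\hat p&\leq\big(\sqrt{|c|}+2079\big)^2+2079|b|<73M'\,.
\end{align}
Since $\log16<\pi$, taking logarithms proves \eqref{eq:boundV}, together with
\begin{equation}\label{eq:boundsum}
\left|V+s-\max(V_0+s_0,2)\right|<1\,.
\end{equation}
Up to bounded errors the base therefore splits into three regions:
\begin{equation}\label{eq:regions}
\begin{array}{llll}
\text{I}:& V_0>s_0\,, & V\simeq V_0\,, & s\simeq s_0\,,\\[1mm]
\text{II}:& |V_0|<s_0\,,\quad & V\simeq\frac12(V_0+s_0)\,,\quad & s\simeq\frac12(V_0+s_0)\,,\\[1mm]
\text{III}:& V_0<-s_0\,, & V\simeq1\,, & s\simeq1\,.
\end{array}
\end{equation}
In region II the string frame volume $V/s$ is of order one, while the string coupling can be arbitrarily weak.

In region I the errors decay exponentially. Suppose $\epsilon:=p_0/|Y|=e^{-2\pi(V_0-s_0)}\leq e^{-2\pi}$. Then $|b|\geq0.98|Y|$, so the smaller root has modulus at most $2|c|/|b|\leq21p_0$. By \eqref{eq:jbound} it is the larger root that belongs to $\hat\tau$, and
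\begin{equation}\label{eq:outside}
|e^{-2\pi i\hat\tau}-Y|\leq2079+1728+21p_0\leq38\epsilon|Y|\quad\Longrightarrow\quad|\hat\tau-\hat\tau_0|<7\epsilon\,,
\end{equation}
up to an integer shift of the axion. This completes (b).

Furthermore, by \eqref{eq:inose} the ratios $j/j_0=Y/\hat\jmath$ and $(j-1728)/(j_0-1728)=Y/(\hat\jmath-1728)$ are both $1+\cO(\epsilon)$. Good local coordinates for $\tau$ are $\log j$ near the cusp, $j^{1/3}$ near $e^{2\pi i/3}$, $(j-1728)^{1/2}$ near $i$, and $j$ elsewhere. Hence $\tau=\tau_0+\cO(\epsilon)$ uniformly, up to a modular transformation.

In region III, $|Y|$ and $|j_0Y|$ are $\cO(e^{2\pi(V_0+s_0)})$. The roots of \eqref{eq:map} then approach $0$ and $1728$, so that
\begin{equation}\label{eq:core}
(\tau,\hat\tau)\longrightarrow(e^{2\pi i/3},\,i)
\end{equation}
exponentially fast in $|V_0+s_0|$.

\subsection{The inside of a stack}
\label{sec:stack}

Eq. \eqref{eq:map} is local, so it also applies to non-compact stacks of any size. At weak coupling we may replace $j$ by $e^{-2\pi i\tau}$ and $\hat\jmath$ by $e^{-2\pi i\hat\tau}$, at the cost of shifting $\tau,\hat\tau$ by $\cO(e^{-2\pi s})$. The seven-brane coupling $\tau_{D7}:=\hat\tau-\tau$ then satisfies
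\begin{equation}\label{eq:cos}
\cos\pi\tau_{D7}=\frac{j+\hat\jmath}{2\sqrt{j\hat\jmath}}=\frac{\Delta+P}{2\sqrt{f^3P}}\,,\qquad \tau+\hat\tau=\tau_0+\hat\tau_0\,.
\end{equation}
Near $N$ D7 branes $f$ and $P$ are approximately constant, so $\cos\pi\tau_{D7}=\mathcal W(z)/\Lambda^N$ with $\mathcal W$ monic of degree $N$. The branch points $\mathcal W=\pm\Lambda^N$ are those of the $SU(N)$ Seiberg-Witten curve. Their monodromies $\tau_{D7}\to-\tau_{D7}$ and $\tau_{D7}\to2-\tau_{D7}$ are those of \cite{CM}, and the profile has the form found for fractional branes in \cite{Cremonesi}. This is an independent check of \eqref{eq:map}.

At the origin of the Coulomb branch $\mathcal W=z^N$, and for $|z|<|\Lambda|$
\begin{equation}
\tau_{D7}=\frac12-\frac1\pi\arcsin\left(\frac{z^N}{\Lambda^N}\right),\qquad V(0)=s(0)=\frac12(V_0+s_0)\,.
\end{equation}
The combination $V_0+s_0$ does not run across the stack, so it can be evaluated far outside, where it is large. This is (c).

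In \cite{CM} it was claimed that $\tau_{D7}(0)$ tends to a value $\omega_0$ with $\im\omega_0>0$ as $N\to\infty$. We find $\omega_0=\frac12$. The argument there used the absence of tensionless strings in the interior. However, the central charge that vanishes at $\tau_{D7}=\frac12$ is $2\tau_{D7}-1$. It belongs to a primitive charge vector of norm $-8$, whereas BPS strings with primitive charge have norm at least $-2$. So no BPS string becomes light, although $\tau_{D7}$ is real.

A core with $V=\cO(1)$ does form around an $SO(8)$ stack, and around any other stack at which $f$ and $g$ both vanish. If $P\neq0$ there, \eqref{eq:core} holds exactly at the position of the stack, so $V=1$ for all $g_s$ and $T$. For $SO(8)$ we have $Y\propto z^6$ and constant $j_0$, and \eqref{eq:disc} vanishes where $(Y+1728)^2=4j_0Y$. At weak coupling six exotic branes sit at $Y\approx4j_0$ and six at $Y\approx1728^2/(4j_0)$. These two rings are the outer and inner boundaries of region II.

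\section{The K\"ahler potential}
\label{sec:K}

\subsection{The singular region drops out}

Let $u$ denote the coefficients of $f,g,P$, which include $T$, together with the complex structure moduli of $B$. The remaining K\"ahler moduli $T_a$ have real parts $\cA\,\kappa\cdot C_a$, where the $C_a$ form a basis of invariant curve classes in the fiber. We hold fixed the positions of the D3 branes along the fiber. In Appendix \ref{app:reduction} we reduce \eqref{eq:action} on the solution, including the compensators, and obtain
\begin{equation}\label{eq:K}
K=-\log\cA^2-\log I(u,\bar u)\,,\qquad \cA^2=\tfrac12\,d^{ab}\re T_a\re T_b\,.
\end{equation}
Here $d^{ab}$ is the inverse of $C_a\cdot C_b$, and $I$ is the integral in \eqref{eq:metric}. By \eqref{eq:fgP},
\begin{equation}\label{eq:I}
I=12\int d^2z\;\rho\;\frac{s|\eta(\tau)|^4\;V|\eta(\hat\tau)|^4}{|P|^{1/6}}\,.
\end{equation}
The function $\im\tau\,|\eta(\tau)|^4$ is bounded on the upper half-plane. Hence $I$ is positive, finite and continuous whenever $P$ has no zero of order 12. In particular $K$ is finite for all $T$.

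As a check, take the fiber to be constant and double all degrees. This describes F-theory on $K3\times K3$. There are $9+13+25-4=43$ parameters, and $I$ is the norm of the holomorphic threeform of the CY threefold $y^2=x^3-3fx-2g+w+P/w$ \cite{BFM}. So $-\log I$ is a special K\"ahler potential, as $\cN=2$ supersymmetry requires, and the count agrees with the dual of Hodge numbers $(43,43)$ found in \cite{BS}.

To compare with the semi-classical result, define $\varpi_0$ by $E_4(\tau_0)=\varpi_0^4f$ and $E_6(\tau_0)=\varpi_0^6g$. Up to a constant, $d\mu:=\rho\,s_0|\varpi_0|^2d^2z$ is the unwarped volume form of $B$ integrated over the fiber. Using $\varpi_0^{12}\Delta=1728\,\eta(\tau_0)^{24}$ we can write
\begin{equation}\label{eq:h}
I=\int h\,d\mu\,,\qquad h:=\lambda\,\frac{sV}{s_0}\,,\qquad \lambda:=\left|\frac{\varpi}{\varpi_0}\right|^2=\left|\frac{\eta(\tau)\eta(\hat\tau)}{\eta(\tau_0)}\right|^4e^{\pi V_0/3}\,.
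\end{equation}
Replacing $h$ by $V_0$ gives the semi-classical warped K\"ahler potential \cite{Martucci}, in which the singular region counts with a negative sign. We claim instead that
\begin{equation}\label{eq:hstar}
|h-h_*|\leq C\,,\qquad h_*:=\begin{cases}V_0& V_0\geq s_0\,,\\ (V_0+s_0)^2/(4s_0)& |V_0|\leq s_0\,,\\ 0& V_0\leq-s_0\,,\end{cases}
\end{equation}
with a constant $C$ that is independent of all moduli and of $z$. Since $0\leq h_*-\max(V_0,0)\leq s_0/4$, this implies (d).

All implied constants in the following proof are absolute. In the fundamental domain $|\eta(\tau)|^4$ equals $e^{-\pi s/3}$ up to bounded factors. By \eqref{eq:boundsum}, $\lambda$ is therefore bounded everywhere, and it is $\cO(e^{\pi(V_0+s_0)/3})$ in region III. Moreover $\lambda^2=|E_4(\tau)E_4(\hat\tau)/E_4(\tau_0)|$, and together with boundedness this gives
\begin{equation}\label{eq:lambda}
\lambda=1+\cO\big(e^{-2\pi\min(s,s_0)}\big)\,.
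\end{equation}

First let $V_0\leq s_0+1$, and set $m:=\frac12\max(V_0+s_0,0)\leq s_0+\frac12$. By \eqref{eq:boundV} and \eqref{eq:boundsum}, both $V$ and $s$ equal $m+\cO(1)$. Hence
\begin{equation}
h=\frac{(m+\cO(1))^2\,\big(1+\cO(e^{-2\pi m})\big)}{s_0}=\frac{m^2}{s_0}+\cO(1)=h_*+\cO(1)\,.
\end{equation}

Now let $V_0\geq s_0+1$. By Section \ref{sec:regions}, $\tau$ and $\hat\tau$ are within $\cO(\epsilon)$ of their semi-classical values. Thus $sV/s_0=V_0+\cO(\epsilon V_0/s_0)=V_0+\cO(1)$, and \eqref{eq:h} gives $\lambda=1+\cO(\epsilon)$. The geometric mean of this estimate and \eqref{eq:lambda} is $\lambda=1+\cO(e^{-\pi V_0})$. So $h=V_0+\cO(1)$, which proves \eqref{eq:hstar}.

\subsection{A macroscopic singular bulk}

Every orientifold in our class has a regime in which the singular bulk is parametrically large. Place two $SO(8)$ stacks at $z=\zeta$ and $z=\infty$, with $|\zeta|=e^{2\pi L}$ and $L\gg1$. Keep the nodal fibers and the D3 positions $z_i$ at $|z|\sim1$. Then $s_0=1/g_s$ is constant, and
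\begin{equation}
Y=e^{2\pi T}\,\frac{(1-z/\zeta)^6}{\prod_{i=1}^{12}(z-z_i)}\,,\qquad d\mu\propto\frac{\rho\,d^2z}{|1-z/\zeta|}\,.
\end{equation}
By \eqref{eq:rho} the unwarped base is a long cylinder with coordinate $\ell=\frac1{2\pi}\log|z|\in[0,L]$. On it $V_0=t-12\ell$ and $d\mu=\mu_0\,d\ell$, up to corrections that decay exponentially away from the ends. The constant $\mu_0$ does not depend on $T$ or $\zeta$, and the two caps have measure $\cO(\mu_0)$.

Take $s_0\leq t\leq12L-s_0$, so that a fraction $1-t/(12L)$ of the bulk is singular. Semi-classically,
\begin{equation}
\frac1{\mu_0}\int V_0\,d\mu=L(t-6L)+\cO(L)\,.
\end{equation}
This turns negative, and the K\"ahler potential ceases to exist, once half of the bulk is singular. For the exact result we use \eqref{eq:hstar} in regions I and II, and the exponential decay of $h$ in region III:
\begin{equation}\label{eq:example}
\frac{I}{\mu_0}=\frac1{12}\int_{-s_0}^{t}h_*\,dV_0+\cO(t)=\frac1{24}\left(t^2+\frac{1}{3g_s^2}\right)+\cO(t)\,.
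\end{equation}
For $t\gg1/g_s$ the familiar $-\log(T+\bar T)$ is replaced by $-2\log(T+\bar T)$, and the leading term no longer depends on $L$. The K\"ahler potential thus receives $\cO(1)$ corrections but remains computable. The disappearance of $L$ resembles the obstructions to complex structure limits discussed in \cite{KMWW}.

\section{Comments}
\label{sec:comments}

\subsection{The small volume limit}
\label{sec:small}

Let $t\to-\infty$ with all brane positions fixed and generic. The D3 branes persist at the zeros of $P$ for every finite $t$. Elsewhere the fields approach \eqref{eq:core}, and the metric tends to a multiple of $\rho|P|^{-1/6}|dz|^2$. Each D3 brane then appears as a conical defect of deficit angle $\pi/6$.

Dominated convergence in \eqref{eq:I} gives $-\log I=-\pi t/3+\cO(1)$ in this limit. For $t\to+\infty$, \eqref{eq:hstar} gives $-\log I=-\log t+\cO(1)$. By Appendix \ref{app:reduction} and continuity, $K$ is subharmonic in $T$. Its average $\langle K\rangle$ over the axion $\im T$ is therefore convex in $t$, and its slope lies between the two asymptotic slopes. Hence
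\begin{equation}\label{eq:slope}
-\frac\pi6\leq\langle\partial_TK\rangle\leq0\qquad\text{for all }t\,.
\end{equation}
The semi-classical $\partial_TK$, by contrast, has a pole.

\subsection{Threeform flux}
\label{sec:flux}

The positive charge need not be localized. Suppose the fiber has an invariant class $\gamma$ with $\gamma^2=-2$, and restrict to $\kappa\cdot\gamma=0$. A profile $C_2+\tau B_2=\beta(z)\gamma$ then carries threeform flux. The fields $(\tau,\beta,\hat\tau)$ form a genus two period matrix, and \eqref{eq:action} holds with $V=\im\hat\tau-(\im\beta)^2/s$ \cite{MMP}. We take this matrix in the Siegel fundamental domain, where $V\geq\frac34s>0$.

Igusa's modular forms $\psi_4,\psi_6,\chi_{10},\chi_{12}$ identify the Satake compactification of the moduli space with $\PP(4,6,10,12)$, the boundary being $\chi_{10}=\chi_{12}=0$ \cite{Igusa}. The argument of Section \ref{sec:solution} now shows that the compact $\cN=1$ solutions are
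\begin{equation}\label{eq:igusa}
(\psi_4,\psi_6,\chi_{10},\chi_{12})=(\varpi^4f,\ \varpi^6g,\ \varpi^{10}H,\ \varpi^{12}P)\,,
\end{equation}
with one more polynomial $H$, of degree 10. We normalize the forms so that $H=0$ gives back \eqref{eq:fgP}. The $\cN=2$ version of \eqref{eq:igusa} appears in \cite{BFM}. The generic defects are again square root branch points, so \eqref{eq:K} continues to hold.

The semi-classical solution is obtained by keeping only the leading power of $\hat q=e^{2\pi i\hat\tau}$ in each form. These terms are $E_4$, $E_6$, $\hat q\,\phi_{10,1}$ and $\hat q\,\phi_{12,1}$, where the two Jacobi forms have no common zero \cite{EZ}. The seven-branes are the same as before. If $H$ and $P$ are coprime, $V_0$ is bounded above, so there are no D3 branes and flux cancels the entire tadpole. Defining $h=sV|\varpi/\varpi_0|^2/s_0$ as before, we claim that for every $s_{\max}$
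\begin{equation}\label{eq:fluxbound}
|V-\max(V_0,0)|+|h-\max(V_0,0)|\leq C(s_{\max})\qquad\text{wherever }s_0\leq s_{\max}\,.
\end{equation}

To see this, rescale at the point in question so that $\varpi_0=1$. Then $(f,g)$ ranges over a compact set with $\Delta\neq0$, and $|H|+|P|$ equals $e^{-2\pi V_0}$ up to bounded factors.

If $V_0$ is bounded above, $[f:g:H:P]$ stays in a compact set away from the boundary. So $V$, $s$ and $\varpi$ are bounded, and so is $h$.

If $V_0$ is large, the point is close to the boundary point $\tau_0$. So $s$ and $\varpi^{\pm1}$ are bounded and $\hat q$ is small. The last two equations in \eqref{eq:igusa} then give $V=V_0+\cO(1)$. The first two say that the lattice $\varpi(\ZZ+\tau\ZZ)$ has invariants $(f,g)+\cO(\hat q)$. Its covolume $s|\varpi|^2$ is a smooth function of these invariants, and so equals $s_0(1+\cO(\hat q))$. Thus $h=V(1+\cO(\hat q))=V_0+\cO(1)$, which proves \eqref{eq:fluxbound}.

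\section{The instanton expansion \& KKLT}
\label{sec:KKLT}

Consider a divisor that meets each fiber in a curve of class $C_a$. A D3 brane on $C_a$ is a 6d BPS string of tension $2\pi\,\kappa\cdot C_a$. This tension does not depend on $\tau$ or $\hat\tau$, and the charge is invariant under all monodromies. An ED3 on the divisor is this string wrapped on the base, so at leading order in $\cA$
\begin{equation}
S_{ED3}=2\pi\cA\,\kappa\cdot C_a=2\pi\re T_a\,.
\end{equation}
By \eqref{eq:K} the dependence of $K$ on the $T_a$ is the classical one. This is (e).

In \cite{CM} a large ED3 action was tied to the survival of a weakly curved outside region. Here no such region is needed: the action can be large even if regions II and III cover almost the whole base. At fixed $\kappa$ and $u$, the condition $S_{ED3}\gg1$ is the same as the condition $\cA\gg1$ that controls the solution.

The robustness of the KKLT minimum was also argued in \cite{CM} to hinge on the derivatives of $K$ not being tuned to $2\pi$. In our backgrounds $\partial_{T_a}K=\cO(1/\cA)$, and \eqref{eq:slope} bounds the axion average of the remaining derivative. Finally, by \eqref{eq:outside} the surroundings of a D3 stack, where $V_0-s_0\gg1$, are corrected only exponentially, whatever happens in the rest of the bulk.

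We have not constructed a KKLT vacuum. Our solutions have vanishing superpotential, and the fluxes of Section \ref{sec:flux} do not generate a Klebanov-Strassler throat. Moreover, meta-stability of the anti-brane requires about twelve or more units of RR flux through the tip of the throat \cite{KPV}. A tadpole of 12 then leaves no room for a parametrically long throat. This restriction follows from the assumption that all negative charge lies on K3 surfaces, so it applies equally to the analysis of \cite{CM}.

\section{Conclusions}
\label{sec:conclusions}

For seven-branes on K3 we have replaced the local picture of brane splitting by a compact $\cN=1$ solution, valid for any brane configuration and any fiber volume. A semi-classical background with negative conformal factor labels a regular exact one through \eqref{eq:map}. The inside region has a layer in which the K3 is of string size and, around O7 planes, a core in which it is of Planck size. The K\"ahler potential is given by \eqref{eq:K} and \eqref{eq:I}, and it stays finite where the semi-classical expression fails.

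At fixed $g_s$ the outcome is simple, with or without the fluxes we considered: up to a bounded error, one replaces the fiber-averaged conformal factor by its positive part. Whether this rule holds for seven-branes on surfaces of large Euler characteristic remains open. That is the case needed for de Sitter vacua, and \eqref{eq:example} provides a test for any proposal that addresses it.

\appendix
\section{Dimensional reduction}
\label{app:reduction}

It suffices to consider one complex modulus $u$ at a generic point of moduli space. We promote the moduli to 4d fields and write
\begin{equation}
ds_6^2=\cA^{-1}ds_4^2+e^\varphi\,|dz-v\,du|^2\,,\qquad D:=\partial_u+v\,\partial_z\,,
\end{equation}
with a compensator $v$. In this appendix subscripts $u,z$ denote derivatives. The traceless $(\mu\nu)$ Einstein equation requires that $D$ preserve the area form,
\begin{equation}\label{eq:theta}
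\theta:=\varphi_u+v\varphi_z+v_z=0\qquad\Longleftrightarrow\qquad\partial_z(e^\varphi v)=-\partial_ue^\varphi\,.
\end{equation}
The right hand side integrates to zero at fixed $\cA$, and $\PP^1$ has no anti-holomorphic one-forms. So there is a unique solution $v$.

The variation of the internal metric along $D$ is then the traceless tensor $e^\varphi v_{\bar z}\,d\bar z^2$, which does not mix with $\cA$. Inserting the ansatz into \eqref{eq:action} gives
\begin{align}
\frac{\mathcal L_4}{2\pi}&=R_4-(\partial\log\cA)^2+\tfrac12\partial\kappa\cdot\partial\kappa-2G\,|\partial u|^2\,,\label{eq:L4}\\
G&=\frac1\cA\int d^2z\,e^\varphi\left(|v_{\bar z}|^2+k_{I\bar J}\,D\phi^I\overline{D\phi^J}\right)\geq0\,.\label{eq:G}
\end{align}
The mixed Einstein equation is the variation of $G$ with respect to $\bar v$,
\begin{equation}\label{eq:mixed}
e^{-\varphi}\partial_z(e^\varphi v_{\bar z})=k_{I\bar J}\,D\phi^I\,\overline{\phi^J_z}\,.
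\end{equation}
By \eqref{eq:metric}, $\varphi=\log\cA-\log I-k+\log|\varpi|^2$, where $\phi^I$ and $\varpi$ are holomorphic in both $z$ and $u$. The right hand side of \eqref{eq:mixed} therefore equals $-\varphi_{u\bar z}-v\varphi_{z\bar z}$. So \eqref{eq:mixed} is the identity $\partial_{\bar z}\theta=0$, and both constraints hold.

To evaluate $G$ we apply $\bar D=\partial_{\bar u}+\bar v\,\partial_{\bar z}$ to \eqref{eq:theta}. Using $\bar D(v_z)=\partial_z(\bar Dv)-|v_{\bar z}|^2$,
\begin{equation}
0=\left(\varphi_{u\bar u}+\bar v\varphi_{u\bar z}+v\varphi_{z\bar u}+|v|^2\varphi_{z\bar z}\right)+e^{-\varphi}\partial_z\left(e^\varphi\bar Dv\right)-|v_{\bar z}|^2\,.
\end{equation}
The first bracket equals $-\partial_u\partial_{\bar u}\log I-k_{I\bar J}D\phi^I\overline{D\phi^J}$. Multiplying by $e^\varphi$ and integrating over the base gives
\begin{equation}\label{eq:WP}
G=-\partial_u\partial_{\bar u}\log I\,,
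\end{equation}
provided that the total derivative leaves no boundary terms on small circles of radius $r$ around the defects $z_i$.

At an exotic brane or a nodal fiber, $e^\varphi$ is positive and its leading non-analytic term is proportional to $|z-z_i|$. Then \eqref{eq:theta} gives $\bar Dv=\cO(\log r)$, and the boundary term is $\cO(r\log r)$. At a D3 brane $e^\varphi\sim\log(1/r)$, and \eqref{eq:theta} gives $v=\partial_uz_i+\text{const}\cdot e^{-\varphi}+\ldots$. Then $\bar Dv=\cO(1/(r\log^3r))$, and the boundary term is $\cO(1/\log^2r)$. Both vanish as $r\to0$, and the same expansions show that \eqref{eq:G} converges.

Finally, let $\sigma:=\cA\kappa$, so that $\re T_a=\sigma\cdot C_a$. The K\"ahler potential $-\log(\frac12\sigma\cdot\sigma)$ gives the saxion kinetic term
\begin{equation}
-2K_{a\bar b}\,\partial\re T_a\,\partial\re T_b=\frac{\partial\sigma\cdot\partial\sigma}{\sigma\cdot\sigma}-2\,\frac{(\sigma\cdot\partial\sigma)^2}{(\sigma\cdot\sigma)^2}=-(\partial\log\cA)^2+\tfrac12\partial\kappa\cdot\partial\kappa\,,
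\end{equation}
which matches \eqref{eq:L4}. The $T_a$ are holomorphic coordinates because $2\pi T_a$ are BPS instanton actions. Together with \eqref{eq:WP} this gives \eqref{eq:K}.

The normalization can be checked at large volume by taking $u$ to be the position of a D3 brane. Then $V_0\supset-\frac1{2\pi}\log|z-u|$, so \eqref{eq:WP} gives $G\simeq\rho\,s_0|\varpi_0|^2/(4I)$ at $z=u$. The resulting term in \eqref{eq:L4} is the DBI kinetic term of a brane of tension $2\pi$.

\begin{thebibliography}{99}
\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~Trivedi, \textit{De Sitter vacua in string theory}, hep-th/0301240.
\bibitem{GKP} S.~Giddings, S.~Kachru and J.~Polchinski, \textit{Hierarchies from fluxes in string compactifications}, hep-th/0105097.
\bibitem{CMW} F.~Carta, J.~Moritz and A.~Westphal, \textit{Gaugino condensation and small uplifts in KKLT}, arXiv:1902.01412.
\bibitem{GHJ} X.~Gao, A.~Hebecker and D.~Junghans, \textit{Control issues of KKLT}, arXiv:2009.03914.
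\bibitem{MMNS} L.~McAllister, J.~Moritz, R.~Nally and A.~Schachner, \textit{Candidate de Sitter vacua}, arXiv:2406.13751.
\bibitem{Million} F.~Compagnin, N.~MacFadden, L.~McAllister, J.~Moritz, R.~Nally and A.~Schachner, \textit{A landscape from a polytope: one million candidate de Sitter vacua}, arXiv:2612.06295.
\bibitem{CM} F.~Carta and J.~Moritz, \textit{Resolving spacetime singularities in flux compactifications \& KKLT}, arXiv:2101.05281.
\bibitem{JPP} C.~Johnson, A.~Peet and J.~Polchinski, \textit{Gauge theory and the excision of repulson singularities}, hep-th/9911161.
\bibitem{CL} S.~Corley and D.~Lowe, \textit{Probing the enhancon via calculations in supersymmetric gauge theory}, hep-th/0211016.
\bibitem{Cremonesi} S.~Cremonesi, \textit{Transmutation of N=2 fractional D3 branes into twisted sector fluxes}, arXiv:0904.2277.
\bibitem{MMP} L.~Martucci, J.~F.~Morales and D.~Ricci Pacifici, \textit{Branes, U-folds and hyperelliptic fibrations}, arXiv:1207.6120.
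\bibitem{BFM} A.~Braun, F.~Fucito and J.~F.~Morales, \textit{U-folds as K3 fibrations}, arXiv:1308.0553.
\bibitem{GSVY} B.~Greene, A.~Shapere, C.~Vafa and S.-T.~Yau, \textit{Stringy cosmic strings and noncompact Calabi-Yau manifolds}, Nucl. Phys. B \textbf{337} (1990) 1.
\bibitem{KV} A.~Kumar and C.~Vafa, \textit{U-manifolds}, hep-th/9611007.
\bibitem{CCLM} G.~Lopes Cardoso, G.~Curio, D.~L\"ust and T.~Mohaupt, \textit{On the duality between the heterotic string and F-theory in 8 dimensions}, hep-th/9609111.
\bibitem{MMS} J.~McOrist, D.~Morrison and S.~Sethi, \textit{Geometries, non-geometries, and fluxes}, arXiv:1004.5447.
\bibitem{BS} M.~Bershadsky and V.~Sadov, \textit{F theory on $K3\times K3$ and instantons on 7-branes}, hep-th/9703194.
\bibitem{BM} P.~Berglund and P.~Mayr, \textit{Non-perturbative superpotentials in F-theory and string duality}, hep-th/0504058.
\bibitem{BSN} A.~Braun and S.~Sch\"afer-Nameki, \textit{Compact, singular $G_2$-holonomy manifolds and M/heterotic/F-theory duality}, arXiv:1708.07215.
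\bibitem{G2} A.~Braun, M.~Del Zotto, J.~Halverson, M.~Larfors, D.~Morrison and S.~Sch\"afer-Nameki, \textit{Infinitely many M2-instanton corrections to M-theory on $G_2$-manifolds}, arXiv:1803.02343.
\bibitem{CW} M.~Cveti\v{c} and M.~Wiesner, \textit{Non-perturbative resolution of strong coupling singularities in 4d N=1 heterotic/M-theory}, arXiv:2408.12458.
\bibitem{Aspinwall} P.~Aspinwall, \textit{K3 surfaces and string duality}, hep-th/9611137.
\bibitem{BMZ} Yu.~Bilu, D.~Masser and U.~Zannier, \textit{An effective ``Theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Camb. Phil. Soc. \textbf{154} (2013) 145.
\bibitem{Martucci} L.~Martucci, \textit{Warped K\"ahler potentials and fluxes}, arXiv:1610.02403.
\bibitem{KMWW} L.~Kaufmann, J.~Monnee, T.~Weigand and M.~Wiesner, \textit{Quantum obstructions for N=1 infinite distance limits -- Part II: K\"ahler obstructions}, arXiv:2603.13470.
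\bibitem{Igusa} J.~Igusa, \textit{On Siegel modular forms of genus two}, Amer. J. Math. \textbf{84} (1962) 175.
\bibitem{EZ} M.~Eichler and D.~Zagier, \textit{The theory of Jacobi forms}, Birkh\"auser (1985).
\bibitem{KPV} S.~Kachru, J.~Pearson and H.~Verlinde, \textit{Brane/flux annihilation and the string dual of a non-supersymmetric field theory}, hep-th/0112197.
\end{thebibliography}

\end{document}
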